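# Exponential Fermi acceleration in convex time-dependent billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two convex billiards with smooth periodic boundary motion and exact elastic collisions are treated rigorously. For a rectangle with cut corners we construct an open set of motions, including analytic ones, that accelerate exponentially all particles outside a set of finite Liouville measure. For the near-rectangle stadium we show that an arbitrarily small motion of the focusing components can accelerate exponentially an open set of infinite measure. In both cases the speed grows linearly with the number of collisions, which is the fastest possible order.

Keywords: billiards, Fermi acceleration, adiabatic invariants

## 1 Introduction

A billiard, in the sense going back to Birkhoff [1], is a point particle that flies freely in a domain and is reflected by its boundary. When the boundary moves periodically, one can ask with Fermi [2] and Ulam [3] whether the speed $V$ can grow without bound. In one dimension invariant curves prevent this if the motion is smooth enough [4].

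In the plane the situation is different. Loskutov and Ryabov [5] simulated stadium-like billiards with oscillating focusing components, neglecting the displacement of the boundary. For the chaotic stadium they found a mean speed of order $\sqrt n$ after $n$ collisions. For the near-rectangle stadium they found that some particles accelerate while others slow down to bounded speeds. About three quarters of their fast ensemble slowed down. This separation was studied further in [6].

Gelfreich and Turaev [7] proved that chaos in the frozen tables can produce individual orbits with exponentially growing energy; see also [8]. Simulations and stochastic models predict exponential growth of ensembles in many non-ergodic tables [9–13]. The strongest theorems known to us are those of Zhou [14] and Karagulyan and Zhou [15]. Zhou obtains exponential acceleration outside a set of finite measure. Both papers, however, use tables with slits and fix the horizontal speed at a resonant value, so their orbits form a null set in the full phase space. We know of no earlier proof that a set of positive measure accelerates in a smoothly and periodically driven convex table.

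In this paper we prove two such results, in the full phase space and with the exact collision law.

- For a rectangle with cut corners and an open set of motions, every orbit either accelerates exponentially or slows down below a fixed speed. The second class has finite measure (Theorem 1).
- In the near-rectangle stadium of [5], an arbitrarily small motion accelerates an open set of infinite measure at an explicit exponential rate (Theorem 2).

In both cases the mean speed has order $n$ instead of $\sqrt n$.

Several ideas are borrowed. Gaining energy by periodically creating and destroying an integral of motion is the principle of [9, 10, 16]. An alternative of the kind in Theorem 1 appears for slits in [14]. Capture and transport by a resonance is familiar from synchrotrons, and resonances in moving rectangles are studied in [17].

## 2 Definitions and maps

A wall with outer unit normal $e$ and normal velocity $U$ changes the particle velocity by
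$$v'=v-Ie,\qquad I=2(v\cdot e-U)>0,\qquad (v'\cdot e)^2-(v\cdot e)^2=-2IU. \tag{1}$$
The dynamics preserves the Liouville measure $d\mathbf r\,dv$. An orbit is *regular* if its collisions are transversal, avoid the corners and do not accumulate in finite time.

### 2.1 Rectangle with cut corners

Put $e_j=(\cos\frac{j\pi}4,\sin\frac{j\pi}4)$ and
$$Q_t=\{\mathbf r:\ e_j\cdot\mathbf r\le h_j(t),\ j=0,\dots,7\},$$
where the $h_j$ are positive $T$-periodic $C^2$ functions. A wall need not touch the table. When collisions in $Q_t$ are numbered, consecutive collisions with the same wall count as one.

The quantity $\mathbf r\cdot v$ grows at rate $V^2$ in flight and drops by $Ih_j$ at a collision with wall $j$. This gives the virial identity
$$\sum_{t_1<t\le t_2}Ih_j=\int_{t_1}^{t_2}V^2dt+O\big(V(t_1)+V(t_2)\big). \tag{2}$$
By (1), (2) and Gronwall's inequality,
$$1+V(t)\le Ce^{C|t-t_0|}\,(1+V(t_0)), \tag{3}$$
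locally uniformly in $h\in C^1$. For smooth tables a bound of this kind is in [8].

Almost every orbit is regular. Corner hits and tangencies have positive codimension. If collisions accumulate, then by (3) they stay in a set with bounded $t$ and $V$. Such a set has finite invariant flux measure, and $t$ strictly increases under the collision map. So these orbits form a null set by Poincaré recurrence.

We now define a reference motion $h^*$, depending on an integer $J$ and a large number $\lambda_1$. Put $\lambda_{i+1}=\lambda_i^2$ and $\rho_i=\lambda_i^{-5}$. At $t=0$ the table is the axis-parallel unit square centred at $\mathbf r=0$. Measure $x,y$ from its lower left corner. The top wall $y=l$ is the *piston*, and the diagonal wall $x+y=\rho$ is the *cut*. The first half-period has four stages.

(a) The piston rises from $l=1$ to $l=\lambda_J^2$.

(b) For $i=J,\dots,1$ in turn, the cut is brought in to $\rho=\rho_i$, the piston descends from $\lambda_i^2$ to $\lambda_i$, and the cut is withdrawn.

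(c) The piston descends to $l=1$.

(d) The four diagonal walls are brought up to the corners of the square. The axis-parallel walls then recede until they are clear of the table, which is now a square of side $\sqrt2$ turned by $\pi/4$. Its walls move in one at a time to give a centred unit square.

The second half-period repeats the first, turned by $\pi/4$. Each movement is monotone and $C^\infty$, and is flat at its ends. Unused walls stay clear of the table. Note that $h_j^*\ge1/2$.

### 2.2 Stadium with fixed focusing components

We take the distance between the parallel walls as the unit of length. The stadium is
$$|x|\le\tfrac12,\qquad |y|\le w=\tfrac H2-g(x,k),$$
with $g=kx^2/2$ for parabolic arcs and $g=kx^2/(1+\sqrt{1-k^2x^2})$ for circular arcs. As in [5], we unfold it in the parallel walls, so that $w$ is 1-periodic in $x$. Write $\langle x\rangle$ for the signed distance to the nearest integer.

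In the stadium, $v_x$ and $v_y$ denote absolute values, and $r=v_x/v_y=\tan\psi$. Allowing $w$ to depend on time, (1) becomes
$$v_x'=v_x+2w_xD,\qquad v_y'=2D-v_y,\qquad D=\frac{v_y-w_xv_x-w_t}{1+w_x^2}.$$
In particular, for bounded $r$ and small $w_x$,
$$r'=r+2(1+r^2)w_x+O\big(w_x^2+|w_t|/V\big). \tag{4}$$

Fix an integer $m\ge1$, put $L=\sqrt{H^2+m^2}$, and assume
$$c:=2kL^2/H<2. \tag{5}$$
Then $|w_x|\le k<H/m$. So a fast particle with $r$ near $m/H$ hits the upper and lower arcs alternately and transversally.

On the section $y=0$ use the coordinates $\xi=\langle x+m/2\rangle$ and $u=Hr-m$. For a fixed boundary, $\xi=u=0$ is the fixed point found in [5]. The linearized map is
$$\begin{pmatrix}1-c/2&1-c/4\\-c&1-c/2\end{pmatrix}.$$
Put $\cos\sigma=1-c/2$, $\gamma=\sqrt{c/(1-c/4)}$ and $s=\sqrt k$. Then $\sigma/s$ and $\gamma/s$ are smooth and positive, $\sigma<\pi/2$, and the matrix multiplies $Z_0=\xi-iu/\gamma$ by $e^{i\sigma}$.

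**Lemma 1.** There is a coordinate $Z=Z_0+s\,\Pi(Z_0,\bar Z_0)$ in which the map is
$$Z'=e^{i\varphi}Z+O(s^2|Z|^4),\qquad \varphi=\sigma+O(s^2|Z|^2)\in\mathbb R.$$
Here $\Pi$ has terms of degrees 2 and 3, with coefficients smooth in $(s,H)$. The domain and the estimates are uniform as $s\to0$.

*Proof.* At $k=0$ the map in $(\xi,u)$ is linear, so its nonlinear part is $k$ times a smooth function. By (4), $u'=-c\xi+O(k^2)$ when $u=0$. Hence $Z_0'=e^{i\sigma}Z_0+s^2N$, where $N=O(|Z_0|^2)$ is smooth up to $s=0$.

To remove the terms of degrees 2 and 3, other than $Z|Z|^2$, one divides by $e^{ij\sigma}-1$ with $1\le|j|\le4$. Each divisor is $s$ times a smooth nonvanishing function. The result is
$$Z'=e^{i\sigma}Z(1+s^2a|Z|^2)+O(s^2|Z|^4).$$
The map preserves $\cos\psi\,d\xi\,d\psi$, so the origin neither attracts nor repels. Therefore $\operatorname{Re}a=0$. ∎

### 2.3 Perturbed focusing components

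Choose $H_0>H_1>0$ and put $\nu=\sqrt{1+1/m}$. Choose $k_*>0$ so that (5) holds for $m$ on $[H_1,H_0]$ and for $m+1$ on $[\nu H_1,\nu H_0]$. Start from $k=0$, $H=H_0$, and change one parameter at a time in eight stages of length $T/8$:
$$k\to k_*,\quad H\to H_1,\quad k\to0,\quad H\to\nu H_1,$$
$$k\to k_*,\quad H\to\nu H_0,\quad k\to0,\quad H\to H_0 .$$
Each change follows, in rescaled time, a nondecreasing $C^\infty$ profile equal to $0$ for $t\le0$, to $e^{-1/t}$ for small $t>0$, and to $1$ for $t\ge1$. When $k$ decreases the profile is run backwards. The parallel walls stay fixed.

Taking $m$ large, then $H_0-H_1$ and $k_*$ small, makes this motion as $C^\infty$-close to a fixed rectangle as we wish.

## 3 Asymptotic analysis

Let $V_n$ be the speed after $n$ collisions.

**Theorem 1.** For suitable $J$ and $\lambda_1$ there are a $C^1$-neighbourhood $\mathcal H$ of $h^*$ and a number $V_*>0$ with the following property. For every motion $h\in\mathcal H$, the speeds $S_j=V(jT/2)$ of every regular orbit satisfy one of two alternatives:

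(A) $S_{j+1}\ge2S_j\ge2V_*$ for all large $j$;

(B) $S_j\le\max(V_*,2^{-j}S_0)$ for all $j$.

The initial conditions of type (B) have Liouville measure at most $\pi V_*^2\operatorname{area}(Q_0)$. Orbits of type (A) satisfy $V_n\asymp n$.

The set $\mathcal H$ contains trigonometric polynomials. In the uniform ensemble with $V\le R$, the fraction of particles that fail to accelerate is at most $(V_*/R)^2$.

**Theorem 2.** For the stadium of §2.3 there is $V_*$ such that every orbit which avoids the corners and starts at $t=0$ in the open set
$$V>V_*,\qquad |H_0r-m|<V^{-3/4} \tag{6}$$
satisfies $V_n\asymp n$. Moreover $\Gamma^{-j}V(jT)$ has a finite positive limit, where
$$\Gamma=\frac{(H_0^2+m^2)(H_1^2+m^2+m)}{(H_1^2+m^2)(H_0^2+m^2+m)}>1 .$$
The set (6) has infinite Liouville measure, and the orbits that hit a corner form a null subset.

### 3.1 Fast particles in the polygon

Let $h^N\to h^*$ in $C^1$. For each $N$ take a regular orbit of $h^N$ on a fixed compact time interval, with speed $W=W_N\to\infty$ at some moment. By (3), $V\asymp W$ throughout.

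Put $P=|v_xv_y|$. For each of the eight walls, $P^2$ is an even polynomial in the normal component of $v$. So by (1) a collision changes $P^2$ by $O(V^2I|U|)$. With (2), this shows that $V^2/W^2$ and $P^2/W^4$ are uniformly Lipschitz in $t$, up to errors that tend to zero. Along a subsequence they converge uniformly.

We call the limit a *limit orbit* and denote it again by $V,P$. It can be rescaled by changing $W$ by a constant factor. By (2), the impulse measures $W^{-2}\sum I\delta_t$ have a limit with density at most $2V^2$. We pass to further subsequences when needed.

**Lemma 2.** Limit orbits have the following properties in the first half-period, with absolute constants $C$.

(i) $|\frac d{dt}V^2|\le C\bar UV^2$ and $|\frac d{dt}P^2|\le C\bar UV^4$, where $\bar U(t)$ is the largest speed of a wall of $h^*$ that touches the table. Also, $V$ does not decrease while the piston descends, and $P$ does not increase while the walls recede in stage (d).

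(ii) While the piston moves and there is no cut, the limits of $|v_x|/W$ and $l|v_y|/W$ are constant. The same law holds for any rectangle with one moving wall.

(iii) While the piston moves and the cut has size $\rho$, we have $|\frac d{dt}(l^2P^2)|\le C\rho V^4l|\dot l|$.

*Proof.* Walls that are clear of the reference table are not hit for large $N$. Walls at rest in $h^*$ have speed $o(1)$ in $h^N$. Thus (i) follows from (1) and the bound on the impulse density.

For (ii), $v_x^2$ changes only at the side walls, which contribute nothing in the limit. The function $yv_y=O(W)$ grows at rate $v_y^2$. It drops by $(l+o(1))I$ at the piston and changes by $o(1)I$ at the bottom. So the impulse density on the piston is $v_y^2/l$, and (1) gives $\frac d{dt}v_y^2=-2\dot l\,v_y^2/l$.

For (iii), use $yv_yv_x^2=O(W^3)$, which grows at rate $P^2$. It drops by $(l+o(1))Iv_x^2$ at the piston. It changes by $O(\rho V^2I)$ at the cut and by $o(W^2I)$ at the other walls. Hence the limit density of $W^{-4}\sum Iv_x^2\,\delta_t$ on the piston is $(P^2+O(\rho V^4))/l$. By (1), $\frac d{dt}P^2$ equals $-2\dot l$ times this density. ∎

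### 3.2 Compression with a cut corner

The rising piston cools only the vertical motion. During the descent the cut exchanges the two velocity components, so both are heated. Their product returns nearly to its old value, while their ratio becomes large. The next lemma proves the required form of this for every orbit, including orbits that follow resonances.

**Lemma 3.** For every $\kappa\in(0,1)$ there are $J$ and $\lambda_1$ such that every limit orbit satisfies
$$\max(P_{\rm in},P_{\rm out})\le\kappa\max(V_{\rm in},V_{\rm out})^2 .$$
Here "in" is the start of stage (a) and "out" is the end of stage (c).

*Proof.* Normalize $\max(V_{\rm in},V_{\rm out})=1$ and suppose the inequality fails. Constants below depend only on $\kappa$, and $\lambda_1$ is large in terms of $\kappa$.

*Step 1: rough bounds.* The speed does not increase in (a) and does not decrease while the piston descends. The movements of the cut change $\log V$ by $O(\sum\rho_i)$ in total. So $V\le2$ throughout.

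By Lemma 2 the total variation of $l^2P^2$ is $O(\sum\rho_i\lambda_i^4)=O(1/\lambda_1)$. Hence $\kappa/2\le lP\le1$ throughout. In particular $|v_x|\ge\kappa/2$ in stage (a), and so $V\ge\kappa/4$ in stage (b).

Let $\alpha\ge\beta$ be the limits of the larger and the smaller of $|v_x|/W$ and $|v_y|/W$. They are determined by $V$ and $P$. In stage (b),
$$\frac\kappa6\le\alpha\le2,\qquad \omega:=\frac{l\beta}\alpha\in\Big[\frac\kappa8,\frac{36}{\kappa^2}\Big],\qquad \eta:=\frac{l\alpha}\beta=\frac{l^2}\omega. \tag{7}$$
Thus $\beta\le\alpha/2$, and $\alpha$ is a Lipschitz function of $(V^2,P^2)$. The movements of the cut change $\log\alpha$ by less than 1 in total.

It suffices to show that each descent in (b) increases $\log\alpha$ by at least a constant $c_0(\kappa)>0$. For large $J$ this contradicts (7). So fix a descent from $l=\lambda^2$ to $l=\lambda$, with $\rho=\lambda^{-5}$.

*Step 2: counting collisions.* Call the part of an orbit between consecutive hits of the cut a *passage*. Passages are alternately *steep*, with $|v_y|\approx W\alpha$, and *shallow*, with $|v_y|\approx W\beta$. In this descent all impulses are of order $W$, so collisions occur at rate $O(W)$.

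Divide all counts by $W$ and take weak limits. Let $n_\alpha$ and $n_\beta$ be the resulting rates of piston hits in steep and shallow passages. Let $n_0$ be the common rate of the passages of each kind. A piston hit adds $2|\dot l|+o(1)$ to $|v_y|$, so
$$\dot\alpha=2|\dot l|n_\alpha,\qquad\dot\beta=2|\dot l|n_\beta. \tag{8}$$
In a steep passage $x+y$ increases until the piston is reached. Hence $n_\alpha\ge n_0$.

The function $y/v_y=O(1/W)$ grows at rate 1 and drops by $(2l+o(1))/|v_y|$ at the piston. It changes by at most $(2\rho+o(1))/(W\beta)$ at the cut and by $o(1/W)$ elsewhere. Therefore
$$\Big|1-2l\Big(\frac{n_\alpha}\alpha+\frac{n_\beta}\beta\Big)\Big|\le\frac{4\rho n_0}\beta .$$
Multiplying by $|\dot l|/l$ and using (8), we get
$$\frac{|\dot l|}l=\frac{\dot\alpha}\alpha+\frac{\dot\beta}\beta+\mathcal R,\qquad |\mathcal R|\le\frac{2\rho}\omega\,\frac{\dot\alpha}\alpha\le\frac{\dot\alpha}\alpha .$$
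Consequently
$$\frac{\dot\alpha}\alpha\le-\frac{\dot\omega}\omega\le3\frac{\dot\alpha}\alpha,\qquad \frac{|\dot\eta|}\eta\le2\frac{\dot\beta}\beta+\frac{\dot\alpha}\alpha. \tag{9}$$
In particular $\omega$ is monotone. Let $\Omega$ be the interval it covers.

*Step 3: steep passages are not too short.* Unfold the frozen rectangle at time $t$. The cut becomes the array of diamonds
$$D_{p,q}=\{|X-2p|+|Y-2lq|\le\rho\}.$$
A steep passage with $q\ge1$ piston hits joins $D_{0,0}$ to some $D_{p,q}$. One of the functions $X\pm(\beta/\alpha)Y$ is constant along it. On each diamond this function is within $\rho$ of its value at the centre. So $\|q\omega\|\le\rho$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Define
$$q(\omega)=\min\{q\ge1:\|q\omega\|\le2\rho\}.$$

Pieces of the true orbit with a bounded number of piston hits during $[t,t+\Delta]$ converge to frozen ones when $N\to\infty$ and $\Delta\to0$. So for small $\Delta$ and large $N$, every complete steep passage in this interval has at least $q(\omega(t))$ piston hits. Thus, for almost every $t$,
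$$n_\alpha\ge q(\omega)\,n_0. \tag{10}$$

*Step 4: shallow passages are often not too long.* For $\eta\in[j,j+1)$ put $d=\kappa\rho\sqrt j/12$ and $M=\lceil12/d\rceil$. Since $\alpha/\beta=\sqrt{\eta/\omega}$, (7) gives
$$d<1,\qquad d\le\frac{\rho\alpha}{2\beta},\qquad \frac{M\alpha}\beta\le\frac C\rho. \tag{11}$$
Call $\eta$ *good* if $\|q\eta\|>1/M$ for all $1\le q<3/d$. The other points of $[j,j+1)$ have measure at most $(3/d)(2/M)\le1/2$.

Let $\eta$ be good. Dirichlet's theorem gives coprime $p,q$ with $q\le M$ and $|q\eta-p|\le1/M$, and goodness forces $q\ge3/d$. So the points $\eta,2\eta,\dots,M\eta$ modulo 1 leave no gap longer than $3/q\le d$.

A shallow line crosses the levels $Y\in2l\mathbb Z$ at abscissas spaced by $2\eta$, with one piston hit between crossings. It enters a diamond if one of these abscissas is closer than $\rho\alpha/\beta$ to $2\mathbb Z$. By (11) this happens, with a margin, within $M$ piston hits from any starting point. The limit argument of Step 3 gives $n_\beta\le Mn_0$ for almost every $t$ at which $\eta$ is good. At these times (8)–(11) yield
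$$\frac{\dot\beta}\beta\le\frac{M\alpha}{\beta\,q(\omega)}\,\frac{\dot\alpha}\alpha\le\frac{C|\dot\omega|}{\rho\,q(\omega)} .$$

The variable $\eta$ passes from order $\lambda^4$ to order $\lambda^2$, and at least half of each unit interval is good. So the integral of $|\dot\eta|/\eta$ over the good times is at least $\log\lambda-C$. By (9), (7) and the monotonicity of $\omega$,
$$\log\lambda\le C+C\int_\Omega\frac{d\omega}{\rho\,q(\omega)}. \tag{12}$$

*Step 5: summing over resonances.* By Dirichlet's theorem $q(\omega)\le1/\rho$. If $K\le q(\omega)<2K$, then $\omega$ is within $2\rho/K$ of a fraction with denominator below $2K$. Distinct such fractions are at least $1/(4K^2)$ apart. So these $\omega\in\Omega$ have measure at most
$$\frac{4\rho}K\Big(1+4K^2\Big(|\Omega|+\frac{4\rho}K\Big)\Big).$$
They contribute at most $4/K^2+16|\Omega|+64\rho/K$ to the integral in (12). Summing over $K=1,2,4,\dots$ up to $1/\rho=\lambda^5$ gives
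$$\log\lambda\le C+C|\Omega|\log\lambda .$$
For large $\lambda_1$ this bounds $|\Omega|$ below by a positive constant. By (7) and (9), $\log\alpha$ increases by at least $c_0(\kappa)>0$. ∎

### 3.3 The particle velocity in the polygon

*Proof of Theorem 1.* In the turned frame the role of $P$ is played by $\tilde P=|v_x^2-v_y^2|/2$, and
$$P^2+\tilde P^2=V^4/4. \tag{13}$$
By Lemma 2(i), stage (d) changes the speed of a limit orbit, up or down, by at most an absolute factor $C_0\ge1$. It at most doubles $P$. Indeed, $P$ does not increase while the walls recede, and the final shrinking multiplies both turned components by $\sqrt2$.

Choose $J$ and $\lambda_1$ from Lemma 3 with $\kappa=1/(20C_0^2)$. We claim that for some $\mathcal H$ and $V_*$, every regular orbit satisfies
$$S_j\ge V_*\ \Longrightarrow\ \max(S_{j-1},S_{j+1})\ge2S_j\qquad(j\ge1). \tag{14}$$

Otherwise there are counterexamples with $h^N\to h^*$ and $S_j\to\infty$. By periodicity and the symmetry between the half-periods, we obtain a limit orbit with $V(T/2)=1$ and $V(0),V(T)\le2$. In each half-period its speeds $V_{\rm in}$ and $V_{\rm out}$ are at most $2C_0$. Lemma 3 in the first half gives $P(T/2)\le8\kappa C_0^2$. In the second half it gives $\tilde P(T/2)\le4\kappa C_0^2$. Then $P^2+\tilde P^2\le1/5$, contrary to (13). This proves (14).

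Suppose that $S_j\ge V_*$ and $S_{j-1}<2S_j$ for some $j$. Then $S_{j+1}\ge2S_j$, the same conditions hold at $j+1$, and the orbit has type (A). If there is no such $j$, then for each $j\ge1$ either $S_j<V_*$ or $S_j\le S_{j-1}/2$. This gives (B).

The orbits of type (B) with $S_0\le4^iV_*$ lie in $\{V\le V_*\}$ at time $iT$. By Liouville's theorem their measure is at most $\pi V_*^2\operatorname{area}(Q_0)$. Letting $i\to\infty$ gives the stated bound.

It remains to count collisions. Between two consecutive hits of the same wall, the normal velocity of the particle equals the mean velocity of that wall. So every counted collision changes $V$ by $O(1)$, and $V_n\le V_0+Cn$.

Conversely, consider a half-period with $S_j$ large. By (2) and (3) it contains $O(S_j)$ collisions with $I\ge V/10$. If two consecutive collisions with $I<V/10$ occur at different walls, the flight between them is nearly parallel to both. These walls are then opposite, so the length of the flight is bounded below, and there are $O(S_j)$ such pairs. The half-period therefore has $O(S_j)$ counted collisions. For type (A), summing a geometric series gives $n=O(V_n)$. ∎

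### 3.4 Capture, transport and release in the stadium

We return to the notation of §2.2.

**Lemma 4.** Fix $K$. Consider stages 1–3 of §2.3, or stages 5–7 with $m+1$ in place of $m$. Let the initial speed be $1/\varepsilon$ and let $|u|\le K\delta$, where $\delta=\varepsilon^{3/4}$. Over the three stages $VL$ is multiplied by $1+O(\sqrt\delta)$, and $H^2|u|/L^4$ changes by $o(\delta)$, uniformly as $\varepsilon\to0$.

*Proof.* Put $\zeta=\sqrt\gamma\,Z$ and $\Lambda=\log^2\varepsilon$. We divide the motion at $s=M\delta$, where $M$ is a large constant. By the choice of profile, $|\dot k|\le C\Lambda\delta^2$ for $s\le M\delta$. For $s\ge M\delta$ we have $|\dot s|\le C\Lambda s$ and $|\ddot s|\le C\Lambda^2s$.

We argue up to the first failure of one of the following bounds:

- $V\asymp1/\varepsilon$;
- $|\zeta|^2\le C_1\delta$ for $s\ge M\delta$;
- $|u|\le C_2\delta$ for $s\le M\delta$.

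The constants $C_1,M,C_2$ are chosen large in this order. In particular $|Z|^2=O(C_1/M)$ stays in the domain of Lemma 1. The estimates below show that no bound fails for small $\varepsilon$. There are $O(1/\varepsilon)$ collisions.

*Step 1: capture and release, $s\le M\delta$.* Here $H$ is constant. Let $x_n+nm$ be the unfolded abscissa of the $n$th hit of an arc. Then
$$x_{n+1}-x_n=(w_n+w_{n+1})r_n-m=u_n+O(\delta^2).$$
Using (4) and $w_{n+1}-w_{n-1}=O(\delta^3)$, we obtain
$$x_{n+1}-2x_n+x_{n-1}=-c_n\langle x_n\rangle+O(\delta^3). \tag{15}$$
Put
$$p_n=\frac{x_{n+1}-x_n}\delta,\qquad \tau_n=\frac{c_n}{\delta^2},\qquad \Phi(x)=\frac{\langle x\rangle^2}2,\qquad E_n=\frac{p_n^2}2+\tau_n\Phi(x_n).$$
Then
$$E_{n+1}-E_n=(\tau_{n+1}-\tau_n)\Phi(x_n)+e_n. \tag{16}$$
Here $e_n=O(\delta^2)$, with an extra term $O(\delta|p_n|)$ if the step meets a cusp, that is, a point of $\mathbb Z+\frac12$.

Now $p$ is bounded and changes by $O(\delta)$ per step. So after a crossing with $|p_n|\ge C\delta$, a number of steps of order $|p_n|/\delta$ contains at most one further crossing. It follows that $\sum|e_n|=O(\delta^2/\varepsilon+\delta)=o(1)$.

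Let $\mathcal A(E,\tau)$ be the area of $\{|x|\le\frac12,\ p^2/2+\tau\Phi\le E\}$. It is continuous for $\tau\ge0$. For $\tau>0$ it is $C^1$, and
$$\partial_\tau\mathcal A=-\bar\Phi\,\partial_E\mathcal A .$$
Here $\bar\Phi(E,\tau)$ is the time average of $\Phi$ along $x''=-\tau x$. The average is over a period if $E\le\tau/8$, and from cusp to cusp otherwise. It is a continuous function.

Take any sequence of orbits with $\varepsilon\to0$. For fixed $b$, consider blocks of $\lfloor b/\delta\rfloor$ steps whose initial values $(E_n,\tau_n)$ tend to $(E,\tau)$ with $\tau>0$. In the time $n\delta$, a subsequence converges to a motion of energy $E$ that solves $x''=-\tau\langle x\rangle$ away from the cusps.

This motion cannot pause at a cusp $x_*$. Indeed, within distance $1/4$ of $x_*$, (15) shows that the second difference of $|x_n-x_*|$ is at least $\tau\delta^2/5$. So the limit of this distance is strictly convex in time. The block average of $\Phi$ therefore tends to $\bar\Phi+O(1/(b\sqrt\tau))$.

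A block lasts a time $O(\varepsilon^{1/4})$, and $\ddot k/\dot k=O(\Lambda)$ on it. So the weights $\tau_{n+1}-\tau_n$ are constant on the block up to a factor $1+o(1)$. Since $\tau_n$ is monotone and bounded, (16) shows that $E$, as a function of $\tau$, converges uniformly along a subsequence to a Lipschitz function. Letting $b\to\infty$ shows that this function solves $dE/d\tau=\bar\Phi$ for $\tau>0$. Hence $\mathcal A$ changes by $o(1)$.

At $k=0$ we have $\delta\mathcal A=2|u|+o(\delta)$. At $s=M\delta$ the value of $\mathcal A$ is far below the separatrix area $\pi\sqrt\tau/4$. There $\mathcal A=2\pi E/\sqrt\tau$, so $\delta\mathcal A=\pi|\zeta|^2+o(\delta)$. Thus, for both capture and release,
$$2|u|\,\big|_{k=0}=\pi|\zeta|^2\,\big|_{s=M\delta}+o(\delta). \tag{17}$$

*Step 2: the map for $s\ge M\delta$.* We show that in each stage a variable $z=(H/L^2)\zeta+O(\varepsilon)$ obeys
$$z_{n+1}=e^{i\varphi_n}z_n+\mu_n\bar z_n+O(\varepsilon^{9/8}\sqrt\delta). \tag{18}$$
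Here $\varphi_n=\sigma_n+O(s_n\delta)$ is real, and $\mu_n=B(t_n)/V_n$ with $|B|\le C\Lambda$ and $|\dot B|\le C\Lambda^2$. The remainder in Lemma 1 has the allowed size, because $|Z|^2=O(\delta/s)$ and $\delta^{3/2}=\varepsilon^{9/8}$.

Suppose first that $k$ varies. Use for each step the coordinates that belong to the curvature at its collision. The apex is at rest, so $w_t=O(\Lambda s^2|Z|^2)$. The step therefore differs from the frozen map by $O(\varepsilon\Lambda s|Z||\zeta|)$ in $\zeta$.

Up to an error of the same order, passing to the next coordinates replaces $\zeta$ by $\zeta\cosh\vartheta+\bar\zeta\sinh\vartheta$, where $\vartheta=\frac12\log(\gamma_{n+1}/\gamma_n)$. The flight time is $(L/V_n)(1+O(\sqrt\delta))$. This gives (18) with $B=e^{-i\sigma}L\dot\gamma/(2\gamma)$.

Suppose next that $H$ varies and $k=k_*$. Let $t$ be the time of crossing $y=0$. The return map is smooth in $(\zeta,t,1/V)$ and equals the frozen map at $1/V=0$. So, with smooth coefficients,
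$$\zeta'=e^{i\varphi}\zeta+\frac{f(t)+A(t)\zeta+B(t)\bar\zeta}V+O(\delta^2),$$
$$t'=t+\frac LV+O(\varepsilon|\zeta|+\varepsilon^2),\qquad V'=V-\dot L+O(|\zeta|+\varepsilon). \tag{19}$$

This map preserves the flux measure
$$V^2\cos\psi\,d\xi\,d\psi\,dt\,dV=V^2\varrho(\zeta,t)\,d^2\zeta\,dt\,dV,\qquad \varrho(0,t)=H^2/L^3 .$$
The density $\varrho$ has no linear term in $\zeta$. This is because it is invariant under the frozen map, which is a nontrivial rotation up to cubic terms.

At $\zeta=0$, the blocks of the Jacobian that couple $\zeta$ to $(t,\log V)$ are $O(\varepsilon)$. So they affect the determinant only at order $\varepsilon^2$. Invariance of the measure at order $1/V$ then reads
$$-2\dot L+L\dot\varrho/\varrho+\dot L+2\operatorname{Re}(e^{-i\sigma}A)=0,$$
that is,
$$\operatorname{Re}(e^{-i\sigma}A)=-L\frac d{dt}\log\frac H{L^2}.$$
Therefore the substitution
$$z=\frac H{L^2}\Big(\zeta-\frac f{V(1-e^{i\sigma})}\Big)$$
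removes both $f$ and $\operatorname{Re}(e^{-i\sigma}A)$. The imaginary part is absorbed into $\varphi_n$, and (18) follows.

*Step 3: averaging.* Put $\theta_n=\bar\mu_n/(2i\sin\sigma_n)$. From (18),
$$z_{n+1}^2-z_n^2=(e^{2i\sigma_n}-1)z_n^2+O\big(\delta(s_n\delta+\varepsilon\Lambda)\big),$$
and hence
$$|z_{n+1}|^2-|z_n|^2=2\operatorname{Re}\big[\theta_n(z_{n+1}^2-z_n^2)\big]+O(\varepsilon^{9/8}\delta).$$
Since $s\ge\delta$, we have $\theta_n=O(\varepsilon^{1/4}\Lambda)$ and $\theta_{n+1}-\theta_n=O(\varepsilon^{5/4}\Lambda^2)$. Summation by parts shows that $|z|^2$ changes by $O(\varepsilon^{1/8}\delta)$ in each stage. A step that straddles two stages changes $|z|$ by $O(\varepsilon)$, which is negligible. With (17), this proves the claim about $H^2|u|/L^4$.

Finally, a collision changes $VL$ by $O(\Lambda\delta)$ while $k$ varies. By (19) it changes $VL$ by $O(\sqrt\delta)$ while $H$ varies. Summing over $O(1/\varepsilon)$ collisions gives the claim about $VL$. ∎

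### 3.5 The particle velocity in the stadium

*Proof of Theorem 2.* In stages 4 and 8 the table is a rectangle, so $v_x$ is constant. Each hit of a moving wall changes $v_y$ by $-\dot H$, and a flight lasts $H/v_y+O(\varepsilon^2)$. So $Hv_y$ changes by $O(\varepsilon)$ per step and by $O(1)$ in total.

Consequently $Hr=H^2v_x/(Hv_y)$ is multiplied by $\nu^{\pm2}+O(\varepsilon)$. Since $\nu^2m=m+1$, the particle passes from one resonance to the other. Its detuning $u$ becomes $\nu^{\pm2}u+o(\delta)$, so Lemma 4 applies again.

At both ends of the stages in Lemma 4, $v_x=(mV/L)(1+O(\delta))$, with the appropriate $m$. So those stages preserve $v_xL^2$ up to a factor $1+O(\sqrt\delta)$. Put $L_i^2=H_i^2+m^2$ and $\tilde L_i^2=\nu^2H_i^2+(m+1)^2$. Over one period, to leading order, $v_x$ is multiplied by
$$\frac{L_0^2}{L_1^2}\cdot\frac{\tilde L_1^2}{\tilde L_0^2}=\Gamma,$$
and $|u|$ is multiplied by
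$$\frac{H_0^2L_1^4}{H_1^2L_0^4}\cdot\nu^2\cdot\frac{H_1^2\tilde L_0^4}{H_0^2\tilde L_1^4}\cdot\nu^{-2}=\Gamma^{-2}.$$

An orbit that starts in (6) with speed $V$ therefore has
$$V(T)=\Gamma V\big(1+O(V^{-3/8})\big),\qquad |u(T)|\le(\Gamma^{-2}+o(1))V^{-3/4}.$$
For large $V_*$ it lies in (6) again at time $T$. By induction $V(jT)$ grows geometrically, the relative errors are summable, and $\Gamma^{-j}V(jT)$ converges to a positive limit.

The number of collisions in the $j$th period is of order $V(jT)$, so $V_n\asymp n$. The measure of (6) is comparable to $\int_{V_*}^\infty V^{1/4}dV=\infty$. Hitting a corner is a condition of codimension one. ∎

## 4 Concluding remarks

In either model, take an absolutely continuous ensemble with bounded speeds that gives positive weight to the accelerated set. Put $V_n=0$ if there is no $n$th collision. Fatou's lemma and the bound $V_n\le V_0+Cn$ give
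$$\langle V_n\rangle\asymp n .$$
No boundary motion with bounded velocity can give a higher order.

Theorem 1 also proves a separation into accelerated and decelerated particles of the kind observed in [5]. It does so for every regular orbit, and the decelerated fraction tends to zero at high energy. No chaos or ergodicity of the frozen tables is used.

Both theorems have limits. The motions in Theorem 1 form an open set within the eight-wall family, but the tables are polygons and the amplitude is very large. Theorem 2 allows curved components and small amplitude, but the ratio $\nu$ must be tuned. Its set (6) also occupies only a fraction of order $V^{-3/4}$ of the states with speed $V$. Neither theorem concerns the harmonic driving simulated in [5], and the square-root law reported there for the chaotic stadium is not decided here.
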